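\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ap}{\mathbb{A}^+}
\newcommand{\Brig}{\mathbb{B}^+_{\mathrm{rig}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vp}{\varphi}
\newcommand{\bz}{\mathbf{z}}
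\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\begin{document}

\title[Order and structure of Sha for modular forms]{The order and the structure of Bloch--Kato--Shafarevich--Tate groups of modular forms over cyclotomic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k\ge3$, non-ordinary at an odd prime $p$ not dividing its level. When $k\le p$ and the slope is not too small, Lei, Loeffler and Zerbes bounded the growth of its Bloch--Kato--Shafarevich--Tate groups in the cyclotomic tower. We replace their bound by an asymptotic equality, valid for every slope. The correction is an explicit piecewise linear function of the slope with infinitely many breaks. With no restriction on the weight or the slope, we also prove growth formulae for all the elementary divisors of these groups.
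\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a newform $f$ of weight $k\ge3$, nebentypus $\varepsilon$ and level $N$ prime to $p$. Let $E/\Qp$ be a finite extension containing the coefficients of $f$, with ring of integers $\cO$, uniformiser $\varpi$ and ramification index $e$. Put $v=\ord_p(a_p)$, where $a_p$ is the $p$-th coefficient of $f$. Let $T_f$ be any Galois-stable $\cO$-lattice in the cohomological representation of $f$, whose Hodge--Tate weights are $0$ and $1-k$. Fix an integer $j\in[1,k-1]$ and put $T=T_f(j)$ and $T^\vee=\operatorname{Hom}(T,\mu_{p^\infty})$.

Let $F_n=\QQ(\mu_{p^{n+1}})$ and fix a character $\eta$ of $\Delta=\Gal(F_0/\QQ)$. Let $\Sel_n$ be the $\eta^{-1}$-component of the Bloch--Kato Selmer group of $T^\vee$ over $F_n$ \cite{BK}. Its corank is a constant $r_\infty$ for $n\gg0$. We study the finite modules
\[
\sha_n=\Sel_n/(\Sel_n)_{\mathrm{div}}\qquad\text{and their lengths}\qquad s_n=\len_\cO\sha_n .
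\]

\subsection*{The ordinary case}
If $v=0$, Kato's theorem \cite{Kato} and a control theorem in the style of Mazur \cite{Mazur} reduce the problem to the study of one torsion Iwasawa module. The situation then resembles that of class groups, whose order is given by Iwasawa's formula and whose structure was studied by Grandet and Jaulent \cite{GJ}. \emph{From now on $0<v\le\infty$}, and no such reduction is available.

\subsection*{The supersingular case}
For supersingular elliptic curves, the growth of the order was found by Kurihara \cite{Kur}, Kobayashi \cite{Kob}, Perrin-Riou \cite{PR} and Sprung \cite{Spr}. Other weight two forms are treated in \cite{Spr2} (on the analytic side) and in \cite{IL}. Kurihara and Pollack \cite{Pol} also describe the structure of the groups, under hypotheses which make the Selmer group over $\QQ$ trivial.

\subsection*{Higher weights}
For $k\le p$ and $v>\frac{k-1}{2p}$, Lei, Loeffler and Zerbes \cite[Theorem 5.5]{LLZ} bound $s_n-s_{n-1}$ from above. Their proof discards a local index, which they relate to Tamagawa numbers; bounds for these are given in \cite{Lei}. See also \cite{GLL} for the Iwasawa invariants of Mazur--Tate elements. Our first result evaluates the discarded index, for every slope. Define
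\begin{equation}\label{eq:c}
c(v)=\frac{p}{p^2-1}-\frac{p-1}{p(p+1)}\sum_{i\ge0}\frac{\max\{0,\;i+1-(2i+1)v\}}{p^i}.
\end{equation}
This function is positive and concave. It equals $v/(p-1)$ for $v\le\frac12$ and $p/(p^2-1)$ for $v\ge1$, and it has breaks at $v=1,\frac23,\frac35,\frac47,\dots$.

For $i=1,2$, let $\mu_i,\lambda_i$ be the Iwasawa invariants of the signed Selmer groups, and $\kappa_i$ the $\cO$-rank of the cokernel of the $i$-th Coleman map (see \S\ref{ss:order}). Put $q_0=q_1=0$ and $q_l=q_{l-2}+p^{l-1}-p^{l-2}$. Let $\tau(l)=1$ for even $l$ and $\tau(l)=2$ for odd $l$. With the convention $0\cdot\infty=0$, set
\begin{equation}\label{eq:theta}
\theta_n=\min_{0\le l\le n}\Big\{(k-1)q_l+(p^n-p^{n-1})\Big((n-l)v+\frac{\mu_{\tau(l)}}{e}\Big)+\lambda_{\tau(l)}+\kappa_{\tau(l)}\Big\}.
\end{equation}

\begin{theorem}\label{thm:order}
Let $3\le k\le p$ and $v>0$. If the minimum \eqref{eq:theta} is attained only once for $n\gg0$, then
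\[
s_n=e\sum_{i=1}^n(\theta_i-r_\infty)-e(k-2)\,c(v)\,p^n+O(1).
\]
Without this condition, the formula holds with $\theta_i$ replaced, for $i\gg0$, by the number $\theta_i^*\ge\theta_i$ defined in \eqref{eq:thetastar}.
\end{theorem}

The bound of \cite{LLZ} corresponds to omitting the term in $c(v)$, so its leading term is never sharp. If $\mu_1=\mu_2$, the condition on the minimum holds unless $v=\frac{k-1}{p^t(p+1)}$ for some integer $t\ge0$.

Our second result concerns the isomorphism class of $\sha_n$, and needs no hypothesis on the weight, the slope or the residual representation. We say that a function of $n$ is \emph{of periodic type} if for $n\gg0$ it equals $\mu(n)p^n+\lambda(n)$, where $\mu$ and $\lambda$ are periodic with rational values.

\begin{theorem}\label{thm:structure}
Let $k\ge3$ and $v>0$. Write $\sha_n\cong\bigoplus_{i\ge1}(\cO/\varpi^i)^{m_i(n)}$.
\begin{enumerate}
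\item[(a)] There is an $m\ge0$ such that, for $n\gg0$, restriction induces an isomorphism $\varpi^m\sha_n\cong p\varpi^m\sha_{n+1}$. Thus $m_{i+e}(n+1)=m_i(n)$ for all $i>m$.
\item[(b)] For every $i$, the function $m_i(n)$ is of periodic type.
\item[(c)] There is an integer $b$ such that $\operatorname{Ann}_\cO\sha_n=p^n\varpi^b\cO$ for $n\gg0$.
\end{enumerate}
\end{theorem}

So finitely many rational numbers determine the isomorphism classes of all the $\sha_n$. In the simplest case the answer has the same shape as Kurihara's.

\begin{corollary}\label{cor:simple}
Suppose that $3\le k\le p$, $e=1$ and $\mu_1=\mu_2=0$. Then
\[
s_n=\frac{p^{n+1}}{p^2-1}+\Big(\frac{\lambda_1+\lambda_2+\kappa_1+\kappa_2-k+1}{2}-r_\infty\Big)n+O(1).
\]
Moreover $\sha_n\cong p\sha_{n+1}$ for $n\gg0$, and $m_i(n)=\frac{p-1}{p+1}p^{n-i}+O(1)$ uniformly in $i$ and $n$.
\end{corollary}

The logarithmic matrix of \cite{LLZ} has zeros coming from all $k-1$ critical twists. We remove the $k-2$ unwanted twists one layer at a time. This process is governed by an iteration on lattices in a space of fixed dimension, which is eventually periodic and can be solved explicitly when $k\le p$. The iteration is a variant of those used by Laffaille \cite{Laf} and Genestier--Lafforgue \cite{GeL} to construct lattices in filtered modules. The idea that small subgroups of $\Gamma$ act approximately through multiplication by $1+\pi$ appears in Colmez's work \cite{Col}. In \S\ref{ss:order} we follow the methods of Kobayashi and Sprung.

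We do not obtain a closed formula for the constants when $k>p$, nor a bound for the periods in Theorem~\ref{thm:structure}. Primes dividing $2N$ are not treated.

\section{Background from $p$-adic Hodge theory}

Both theorems may be checked after enlarging $E$, so in proving them we assume that $p^{1/2}\in E$. We write $h=k-1$ and $w=k-2$.

\subsection{Power series rings}
Write $\Gamma=\Gal(F_\infty/\QQ)=\Delta\times\Gamma_1$. Let $\gamma\in\Gamma_1$ be the element with cyclotomic character $u=\exp(p)$, and identify $\Lambda=\cO[[\Gamma_1]]$ with $\cO[[X]]$ by $\gamma=1+X$. Let $\Lambda_E=\Lambda[1/p]$, and let $\cH$ be the ring of analytic functions over $E$ on the open unit disc. Put
\[
\vp(X)=(1+X)^p-1,\quad \omega_n=\vp^n(X),\quad \nu_n=\omega_n/X,\quad \Phi_n=\omega_n/\omega_{n-1}.
\]
We write $\Ap$ and $\Brig$ for the copies of $\Lambda$ and $\cH$ in the variable $\pi$, with their usual actions of $\vp$, $\psi$ and $\Gamma$, and $q=\vp(\pi)/\pi$. We regard series in $\pi$ as series in $X$ when convenient.

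The notation $a\sim b$ means $a\in b\Lambda^\times$. A \emph{basis} of a submodule of $\Lambda^2$ is a matrix whose columns form a basis. For a line $\cF\subset E^2$, we write $x\in\cF\bmod g$ if the image of $x$ in $(\cH/g)^2$ lies in $\cF\otimes\cH/g$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(a)] If $L\subset\Lambda^2$ is a submodule and $\Lambda^2/L$ is finite free over $\cO$, then $L$ has a basis. Its determinant is a unit times the characteristic polynomial of $X$ on $\Lambda^2/L$.
\item[(b)] Let $Q\in M_2(\Lambda)$ with $\det Q\sim ab$, where $a,b$ are coprime distinguished polynomials. Let $B$ be a basis of $\Lambda^2\cap(Q\Lambda_E^2+a\Lambda_E^2)$. Then $Q=BK$ with $K\in M_2(\Lambda)$, $\det B\sim a$ and $\det K\sim b$. For any such factorisation,
\[\{x\in\Lambda^2:Qx\equiv0\bmod b\}=bK^{-1}\Lambda^2=\adj(K)\Lambda^2.\]
\item[(c)] Let $\phi_i:\Lambda^2\to E^t$ be $\cO$-linear maps converging uniformly to a map $\phi$ whose image is a lattice in $E^t$. Suppose that all the kernels are $\Lambda$-submodules. Given $m\ge1$ and a basis of $\ker\phi$, for $i\gg0$ there is a basis of $\ker\phi_i$ congruent to it modulo $p^m$.
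\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the quotient has projective dimension at most one. In (b), the cokernel of $B$ is a lattice in the $a$-primary part of $\coker(Q)[1/p]$, and $a$ is not a zero divisor modulo $b$. In (c), let $L=\phi(\Lambda^2)$. For $i\gg0$ we have $(\phi_i-\phi)(\Lambda^2)\subset p^mL$. So $\phi_i$ has image $L$ and induces the same map $(\Lambda/p^m)^2\to L/p^m$ as $\phi$. The kernel of this map is both $(\ker\phi)/p^m$ and $(\ker\phi_i)/p^m$. Now apply Nakayama's lemma.
\end{proof}

\subsection{Mellin transforms}
Let $i_0=h-j$ and $I=\{-i_0,\dots,h-1-i_0\}\setminus\{0\}$, a set of $w$ integers. For $0\le r\le\infty$, with $u^{p^\infty}=1$, put
\[
y_r=\prod_{i\in I}(1+X-u^{ip^r}),\qquad g_r=\vp(y_{r+1})/y_r,\qquad Y_r=X^2y_r .
\]
As $r\to\infty$, these polynomials tend to $y_\infty=X^w$, $g_\infty=\Phi_1^w$ and $Y_\infty=X^k$.

For finite $r$ write $u^{p^r}=1+p^{r+1}c_r$. On a finite free module over $\Ap$ or $\Brig$ with a semilinear action of $\Gamma$, let $\Lambda$ act by
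\[
(1+X)\ast_rx=u^{-i_0p^r}(1+\pi)^{c_r}\gamma^{p^r}(x).
\]
This is the action of $(u^{-i_0}\gamma)^{p^r}$ on $(1+\pi)\vp^{r+1}(x)$. Every $F\in\Brig$ equals $\int(1+\pi)^a\,d\mu(a)$ for a unique distribution $\mu$ on $\Zp$, and we set
\[
\fm_r(F)=\int(1+p^{r+1}a)^{i_0}(1+X)^{\log(1+p^{r+1}a)/p^{r+1}}\,d\mu(a)\in\cH .
\]
Inspection of the integrand shows that
\begin{equation}\label{eq:mellin}
\fm_r(\lambda\ast_rF)=\lambda\,\fm_r(F),\qquad \fm_r\circ\vp=\vp\circ\fm_{r+1},\qquad \lim_{r\to\infty}\fm_r(F)=F(X),
\end{equation}
the limit being uniform on closed discs. Let $\partial=(1+\pi)\frac{d}{d\pi}$. For $\zeta^p=1$ and $i\in I\cup\{0\}$, the value of $\fm_r(F)$ at $\zeta u^{ip^r}-1$ is $((1+p^{r+1}\partial)^{i+i_0}F)(\zeta-1)$. Since $i+i_0$ runs through $0,\dots,h-1$, the map $\fm_r$ induces isomorphisms
\begin{equation}\label{eq:jets}
\Brig/\pi^h\cong\cH/Xy_r,\qquad \Brig/q^h\cong\cH/\Phi_1g_r .
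\end{equation}

\subsection{Wach modules}\label{ss:wach}
Let $\T=T_f(h)$. Identify $D=\mathbb{D}_{\mathrm{cris}}(\T[1/p])$ with $E^2$, let $A$ be the matrix of $\vp$, and let $\cF=\operatorname{Fil}^0D$. The eigenvalues of $A$ are $\alpha/p^h$ and $\beta/p^h$, where $\alpha,\beta$ are the roots of $X^2-a_pX+\varepsilon(p)p^h$. Neither root is a unit. By weak admissibility, $A\cF\ne\cF$ and $\T[1/p]$ is absolutely irreducible over $G_{\Qp}$. In particular, neither it nor its dual has non-zero invariants over $\Qp(\mu_{p^\infty})$.

The Wach module $\NN=\NN(\T)$ is a free $\Ap$-module of rank two in $\Brig\otimes D$, and $\Gamma$ acts trivially on $\NN/\pi$ \cite[\S\S II--III]{Ber04}. Let $\n=(\n_1,\n_2)$ be a basis and $M\in M_2(\Brig)$ its matrix of coordinates. The following facts hold for any lattice in a two-dimensional crystalline representation with weights $0$ and $h\ge1$.
\begin{enumerate}
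\item[(W1)] We have $\n=\vp(\n)C$ with $C\in M_2(\Ap)$ and $\det C\sim q^h$. Thus $M=A\vp(M)C$.
\item[(W2)] The columns of $M$ generate the module of all $x\in\Brig\otimes D$ such that $x\in A^n\cF\bmod\vp^{n-1}(q)^h$ for every $n\ge1$. In particular $M(0)$ is invertible.
\end{enumerate}
For (W2), one inclusion holds because $\vp^{-n}(\NN)\subset\mathbb{B}_{\mathrm{dR}}^+\otimes\T$. Equality follows because both modules have determinant $(\log(1+\pi)/\pi)^h$, by \cite[Proposition III.2.1]{Ber04}.

We choose $\n$ so that $\gamma\n\equiv\n\bmod\pi^2$. Any $\Delta$-invariant basis has this property, as the matrix of $\gamma$ is then $\Delta$-invariant and so has no linear term.

\subsection{Iwasawa cohomology}\label{ss:iw}
Let $H=H^1_{\mathrm{Iw}}(\Qp(\mu_{p^\infty}),T)^\eta$. By \cite[Theorem A.3]{Ber03}, $H$ is a $\Delta$-component of $\NN^{\psi=1}$, with $1+X$ acting as $u^{-i_0}\gamma$. The operator $1-\vp$ maps it to
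\[
(\vp^*\NN)^{\psi=0}=\bigoplus_{\delta\in\Delta}\delta\big((1+\pi)\vp(\NN)\big).
\]
For $x\in H$, write the component of $(1-\vp)x$ at $\delta=1$ as $(1+\pi)\vp(x')$. Up to a non-zero scalar, Perrin-Riou's regulator is $\cL(x)=A\,\fm_0(x')\in\cH^2$.

We use its interpolation property \cite[Theorem B.5]{LZ} in the following form. For $\zeta\in\mu_{p^\infty}$ and $i\in I\cup\{0\}$, the dual exponential of the specialisation of $x$ at $X=\zeta u^i-1$ lies in the line $\cF$, and $\cL(x)(\zeta u^i-1)$ is obtained from it by applying a rational function of $A$. This operator is defined and invertible if $\zeta\neq1$, or if no eigenvalue of $A$ is a power of $p$. In these cases the kernel of the dual exponential is $H^1_f$.

\section{Wach modules and Coleman maps}

\subsection{Coleman maps at finite level}

\begin{lemma}\label{lem:Cr}
For each $r\ge0$, the pairs $\n$ and $\vp(\n)$ are $\Lambda$-bases of $\NN$ and $\vp^*\NN$ for the action $\ast_r$. Let $C_r\in M_2(\Lambda)$ express $\n$ in the basis $\vp(\n)$ for this action, and let $M_r=\fm_r(M)$.
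\begin{enumerate}
\item[(a)] We have $M_r=A\vp(M_{r+1})C_r$, and $M_r$ is invertible modulo $Y_r$.
\item[(b)] We have $\det C_r\sim\Phi_1g_r$. Modulo $\Phi_1g_r$, the columns of $\vp(M_{r+1})C_r$ generate $\cF\otimes\cH/\Phi_1g_r$.
\item[(c)] We have $C_r\to C$ in the $(\varpi,X)$-adic topology.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X\ast_r\pi^i\n_l\equiv c_r\pi^{i+1}\n_l\bmod(\varpi,\pi^{i+2})$, and likewise for $\vp(\n_l)$. As $c_r$ is a unit, the first claim follows. The identity in (a) follows from \eqref{eq:mellin}. Since $\NN[1/p]$ surjects onto $D\otimes\Brig/\pi^h$, the columns of $M_r$ generate $(\cH/Xy_r)^2$ by \eqref{eq:jets}. This proves (a).

The module $\vp^*\NN/\NN$ is finitely generated over $\cO$, so $\varpi\nmid\det C_r$. By (W2), $\vp^*\NN[1/p]/q^h=D\otimes\Brig/q^h$, and the image of $\NN[1/p]$ in it is $A\cF\otimes\Brig/q^h$. So (b) follows from \eqref{eq:jets}. Finally, on each finite quotient $\vp^*\NN/(\varpi^m,\pi^m)$, the operator $X\ast_r$ is multiplication by $\pi$ once $r$ is large. This gives (c).
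\end{proof}

As in \cite{LLZ10}, let $\Col=(\Col_1,\Col_2):H\to\Lambda^2$ send $x$ to the coordinates of $x'$ in the basis $\n$ for $\ast_0$. Put $\sH_{r,n}=\vp^{n-r-1}(C_{n-1})\cdots\vp(C_{r+1})C_r$ and $\sH_n=\sH_{0,n}$. Then
\begin{equation}\label{eq:L}
\cL=AM_0\Col=A^{n+1}\vp^n(M_n)\,\sH_n\Col .
\end{equation}

\begin{lemma}\label{lem:col}
The map $\Col$ is injective. Its cokernel is killed by $Xy_0$ and has $\cO$-rank $h$.
\end{lemma}

\begin{proof}
The arguments are those of \cite[Appendix A]{Ber03}. We have $\NN^{\vp=1}=0$, as $\T$ has no invariants over $\Qp(\mu_{p^\infty})$. The identity $\psi(1-\vp)=\psi-1$ gives an exact sequence
\[
0\to\NN^{\psi=1}\to(\vp^*\NN)^{\psi=0}\to\vp^*\NN/(1-\vp)\NN\to\NN/(\psi-1)\NN\to0 .
\]
Since $\alpha,\beta$ are non-units, $\vp$ is topologically nilpotent on $\pi^h\NN$, and $1-\vp$ is bijective there. Hence $\coker\Col$ is a quotient of $\NN/\pi^h$, which $Xy_0$ kills. It also follows that each $\Delta$-component of the third term has the same rank as that of $\vp^*\NN/\NN$, namely $h$.

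It remains to see that the last term is finite. Let $\mathbb{D}$ be the $(\vp,\Gamma)$-module of $\T$. Modulo $\varpi$, the operator $\psi$ maps $\pi^{-i}\NN$ to $\pi^{-\lceil i/p\rceil}\NN$, and it acts on $\pi^{-1}\NN/\NN$ by the nilpotent matrix $C(0)$. So $\psi-1$ is injective on $\mathbb{D}/\NN$. The last term therefore embeds in $\mathbb{D}/(\psi-1)=H^2_{\mathrm{Iw}}(\Qp(\mu_{p^\infty}),\T)$, which is finite.
\end{proof}

\subsection{Bloch--Kato subgroups}
Let $N_n\subset H$ be the preimage of $H^1_f(\Qp(\mu_{p^{n+1}}),T)$. The quotient $H/N_n$ is a lattice in $\Lambda_E/\omega_n$. Put
\[
P_{r,n}=\{x\in\Lambda^2:\sH_{r,n}x\equiv0\bmod\nu_{n-r}\}\qquad(0\le r\le n).
\]
The matrix $\vp^n(M_n)$ is invertible modulo $\omega_n$. So \S\ref{ss:iw} and \eqref{eq:L} give
\begin{equation}\label{eq:Nn}
N_n=N_0\cap\Col^{-1}(P_{0,n}).
\end{equation}

Choose $K_{n,n}\in\GL_2(\Lambda)$. For $r=n-1,\dots,0$, use Lemma~\ref{lem:alg}(b) to factorise
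\begin{equation}\label{eq:fact}
\vp(K_{r+1,n})C_r=B_{r,n}K_{r,n},\qquad\det B_{r,n}\sim g_r,\quad\det K_{r,n}\sim\nu_{n-r}.
\end{equation}
Then $P_{r,n}=\nu_{n-r}K_{r,n}^{-1}\Lambda^2$. Define $S_{r,n}=M_rK_{r,n}^{-1}\in\GL_2(\cH/Y_r)$. Note that $Y_rg_r$ divides $\vp(Y_{r+1})$. By Lemma~\ref{lem:Cr},
\begin{equation}\label{eq:dyn}
\begin{split}
B_{r,n}\Lambda^2&=\{x\in\Lambda^2:\vp(S_{r+1,n})x\in\cF\bmod g_r\},\\
S_{r,n}&\equiv A\vp(S_{r+1,n})B_{r,n}\bmod Y_r .
\end{split}
\end{equation}
This is the iteration mentioned in the introduction.

One more step takes account of $N_0$. Let $C_{-1}$ be a basis of $\Lambda^2\cap\Col(N_0)[1/p]$. This module contains $\Col(N_0)$ with finite index, and $Y_0$ kills $\coker C_{-1}$ by Lemma~\ref{lem:col}. Factorise $K_{0,n}C_{-1}=B_{-1,n}K_{-1,n}$ with $\det K_{-1,n}\sim\nu_n$. Then
\begin{equation}\label{eq:bottom}
\begin{split}
P_{-1,n}&:=\{x\in\Lambda^2:C_{-1}x\in P_{0,n}\}=\adj(K_{-1,n})\Lambda^2,\\
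B_{-1,n}\Lambda^2&=\{x\in\Lambda^2:S_{0,n}x\in M_0C_{-1}(\cH/Y_0)^2\}.
\end{split}
\end{equation}

\subsection{Periodicity}
The limit of \eqref{eq:dyn} as $r\to\infty$ is the following recursion in $M_2(\cH)$:
\[
S_0=M,\quad B_d\Lambda^2=\{x\in\Lambda^2:\vp(S_{d-1})x\in\cF\bmod\Phi_1^w\},\quad S_d=A\vp(S_{d-1})B_d .
\]
By induction, $\det B_d\sim\Phi_1^w$ and $S_d(0)$ is invertible.

If $v\ge\frac12$, let $\Theta$ be the scalar matrix $p^{-1/2}$. If $v<\frac12$, label the roots so that $\ord_p\alpha=v$, and let $\Theta=\operatorname{diag}(1/\alpha,\alpha/p)$ in a basis in which $A=\operatorname{diag}(\beta/p^h,\alpha/p^h)$. In both cases $\Theta$ commutes with $A$.

\begin{lemma}\label{lem:bounded}
The matrices $G_d=\Theta^{-d}S_d$ and their inverses are bounded in $M_2(\cH/X^k)$, independently of $d$ and of the choice of the bases $B_d$.
\end{lemma}

\begin{proof}
We have $S_d=A^d\vp^d(M)\sB$, where $\sB\in M_2(\Lambda)$ and $\det\sB\sim\nu_d^w$. So $\det G_d\sim(\nu_d/p^d)^w\vp^d(\det M)$. As $\nu_d/p^d\to\log(1+X)/X$, this determinant has bounded inverse modulo $X^k$, and it suffices to bound $G_d$. By (W2) and induction on $d$,
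\begin{equation}\label{eq:cols}
\text{the columns of $S_d$ lie in $A^n\cF\bmod\Phi_n^w$, for all $n\ge1$.}
\end{equation}
Let $\mathbb{U}_d$ be the disc $\ord_pX\ge p^{-d}$. The polynomial $\omega_d$ maps it into $\mathbb{U}_0$, and $\ord_p\nu_d<1$ on its boundary circle.

Suppose that $v\ge\frac12$. Give $D$ the Frobenius $p^{1/2}A$ and the filtration with jumps $-w,0$ and $\operatorname{Fil}^0=\cF$. This is weakly admissible, since $\alpha$ and $\beta$ have valuation at least $\frac12$ and $\cF$ is not an eigenline. By \cite{CF} it comes from a crystalline representation with weights $0,w$. Let $M',C'$ be matrices as in \S\ref{ss:wach} for this representation. By (W2) and \eqref{eq:cols}, $M'^{-1}S_d$ has entries in $\cH$ for all $d\ge0$. By (W1),
\[
M'^{-1}G_d=\big(\vp^{d-1}(C')\cdots C'\big)^{-1}\vp^d(M'^{-1}M)\,\sB .
\]
The product being inverted is integral with determinant $\sim\nu_d^w$. So the right side is uniformly bounded on the boundary of $\mathbb{U}_d$. By the maximum principle it is bounded on $\mathbb{U}_0$, and hence modulo $X^k$.

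Suppose that $v<\frac12$, and work in the eigenbasis, scaled so that $(1,1)$ spans $\cF$. The rows $\sigma,\sigma'$ of $\vp^d(M)\sB$ are bounded on $\mathbb{U}_d$. The rows of $G_d$ are $\varepsilon(p)^d\sigma$ and $p^{-wd}\sigma'$, so we need $\sigma'=O(p^{wd})$ modulo $X^k$. Put $\rho=\beta/\alpha$, of valuation $h-2v>w$. Then \eqref{eq:cols} says that $\sigma'\equiv\rho^{d-n}\sigma\bmod\Phi_n^w$.

Let $R_m$ be the Taylor polynomial of degree less than $w$ of $\nu_m^{-w}$ at $0$. The coefficients of $p^{wm}R_m$ are bounded. For $0\le n\le d$ put $\epsilon_n=\vp^n(\nu_{d-n}^wR_{d-n})$. Then:
\begin{itemize}
\item $\epsilon_n$ is $1$ modulo $\omega_n^w$ and $0$ modulo $(\omega_d/\omega_n)^w$;
\item $p^{w(d-n)}\epsilon_n$ has bounded coefficients;
\item $\epsilon_n=1+O(p^{wn})$ modulo $X^k$, because $\omega_n=O(p^n)$ modulo $X^k$.
\end{itemize}
Hence $F=\sum_{n=1}^d\rho^{d-n}(\epsilon_n-\epsilon_{n-1})$ has bounded coefficients, is $O(p^{wd})$ modulo $X^k$, and is congruent to $\rho^{d-n}$ modulo $\Phi_n^w$ for $1\le n\le d$. So $(\sigma'-F\sigma)/\nu_d^w$ is analytic, and it is bounded on $\mathbb{U}_d$ by the maximum principle. Since $\nu_d=O(p^d)$ modulo $X^k$, the estimate for $\sigma'$ follows.
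\end{proof}

\begin{proposition}\label{prop:periodic}
Fix $m\ge1$. There are an integer $r_0$ and choices of the matrices above such that $B_d\bmod p^m$ is eventually periodic in $d$ and, for $n\gg0$:
\begin{enumerate}
\item[(a)] $K_{n,n}\equiv1\bmod p^m$, and $B_{r,n}\equiv B_{n-r}\bmod p^m$ for $r_0\le r<n$;
\item[(b)] $B_{r,n}\bmod p^m$ is periodic in $n$ for $-1\le r<r_0$;
\item[(c)] $\Theta^{-n}S_{0,n}\in\GL_2(\cH/Y_0)$ is periodic in $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The lines $\cF_d=\Theta^{1-d}\cF$ have a limit $\cF_\infty$. For $0\le r\le\infty$ and $1\le d\le\infty$, a \emph{step at $(r,d)$} is a triple $(G,B,G')$ with $G,G'\in M_2(E[X])$ and $G$ invertible modulo $Y_{r+1}$, such that
\[
B\Lambda^2=\{x\in\Lambda^2:\vp(G)x\in\cF_d\bmod g_r\},\qquad G'\equiv A\Theta^{-1}\vp(G)B\bmod Y_r .
\]
By \eqref{eq:dyn}, choosing $B_{r,n}$ amounts to choosing a step at $(r,n-r)$ from $\Theta^{r+1-n}S_{r+1,n}$ to $\Theta^{r-n}S_{r,n}$. Choosing $B_d$ amounts to choosing a step at $(\infty,d)$ from $G_{d-1}$ to $G_d$.

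\emph{Steps are stable:} if $(G,B,G')$ is a step at $(r,d)$, then at every $(r',d')$ close enough to $(r,d)$ there is a step $(G,B',G')$ with $B'\equiv B\bmod p^m$. Indeed, the lattice in question is the kernel of $x\mapsto\vp(G)x\in(D/\cF_{d'})\otimes\cH/g_{r'}$. In coordinates given by remainders modulo $g_{r'}$, these maps converge uniformly as $(r',d')\to(r,d)$. By Lemma~\ref{lem:alg}(c), the kernels have bases $B''$ tending $p$-adically to $B$. Then $(A\Theta^{-1}\vp(G)B'')^{-1}G'\bmod Y_{r'}$ is represented by a polynomial matrix tending to $1$, and we multiply $B''$ by it.

Fix polynomial representatives for $\GL_2(\cH/X^k)/\GL_2(\Lambda/X^k)$, one of which is congruent to $G_0$. Choose the $B_d$ so that each $G_d$ is congruent to a representative, and identify the two. By Lemma~\ref{lem:bounded}, only finitely many representatives $G$ occur. For each of them fix a step $(G,B,G')$ at $(\infty,\infty)$ with $G'$ a representative. By stability, for $d\gg0$ the equality $G_{d-1}=G$ implies $G_d=G'$, and we may take $B_d\equiv B\bmod p^m$. So the pair $(G_d,B_d\bmod p^m)$ is eventually periodic.

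Apply stability to these finitely many steps at $(\infty,\infty)$, and to the steps at $(\infty,d)$ for the finitely many remaining $d$. We obtain $r_0$ such that, for all $r\ge r_0$ and all $d$, there is a step $(G_{d-1},B',G_d)$ at $(r,d)$ with $B'\equiv B_d\bmod p^m$. Since $M_n\to M$ and $Y_n\to X^k$, for $n\gg0$ we can choose $K_{n,n}\equiv1\bmod p^m$ with $S_{n,n}=G_0$. This gives (a), and shows that $\Theta^{r_0-n}S_{r_0,n}=G_{n-r_0}$ is eventually periodic.

For $r=r_0-1,\dots,0$ in turn, stability at $(r,\infty)$ lets us make $B_{r,n}\bmod p^m$ and $\Theta^{r-n}S_{r,n}$ depend only on $\Theta^{r+1-n}S_{r+1,n}$ when $n\gg0$. This gives (c), and (b) for $r\ge0$. Finally, the submodules $\Theta^{-n}M_0C_{-1}(\cH/Y_0)^2$ converge in the Grassmannian: they are constant if $v\ge\frac12$, and otherwise their Pl\"ucker coordinates are polynomials in $(p/\alpha^2)^n$. So (b) for $r=-1$ follows from \eqref{eq:bottom}, (c) and Lemma~\ref{lem:alg}(c).
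\end{proof}

\section{Results on $p$-adic valuations}

\subsection{Regular sequences}
Fix $m\ge1$ and let $\mathbb{E}$ be an algebraic closure of $\mathbb{F}_p((X))$, with valuation $v_X$. Embed $\Omega=\Lambda[1/X]/p^m$ in $\mathbb{W}=\cO\otimes_{\Zp}W_m(\mathbb{E})$ by $1+X\mapsto[1+X]$; this respects $\vp$. Call a sequence in $\mathbb{W}$ \emph{regular} if, on each residue class modulo some integer, it is eventually a finite sum $\sum_ia_i\vp^n(b_i)$ with fixed $a_i,b_i\in\mathbb{W}$. Regular sequences form a ring, which contains $(\omega_n)$.

\begin{proposition}\label{prop:regular}
The image of $P_{-1,n}$ in $(\Lambda/p^m)^2$ is generated by two regular sequences of vectors.
\end{proposition}

\begin{proof}
Make the choices of Proposition~\ref{prop:periodic}. Put
\[
\sB_n=\vp^{n-1}(B_{n-1,n})\cdots\vp(B_{1,n})B_{0,n}B_{-1,n},\qquad \sC_n=\vp^{n-1}(C)\cdots\vp(C)C .
\]
Then $K_{-1,n}=\sB_n^{-1}\sH_nC_{-1}$ in $\GL_2(\Omega)$.

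In $\Lambda/p^m$, the element $\vp^n(X^t)$ is divisible by $X^{p^n(t-m)}$. So by Lemma~\ref{lem:Cr}(c), for each large $t$ the maps $U\mapsto C^{-1}\vp(U)C_r$ are contractions of $1+X^tM_2(\Lambda/p^m)$ for $r\gg0$. Composing them and passing to the limit gives $U_r\in\GL_2(\Omega)$ with $\vp(U_{r+1})C_r=CU_r$ and $U_r\to1$. Hence $\vp^n(U_n)\sH_n=\sC_nU_0$.

The matrix $\sB_n^{-1}$ has a pole of order $O(p^n)$, so $\sB_n^{-1}\vp^n(U_n)\sB_n\in\GL_2(\Lambda/p^m)$ for $n\gg0$. Thus $K_{-1,n}$ equals $\sB_n^{-1}\sC_nU_0C_{-1}$ up to left multiplication by $\GL_2(\Lambda/p^m)$. By \eqref{eq:bottom}, it suffices to show that $\sB_n^{-1}$ and $\sC_n$ are regular.

By Lang's theorem, $W\mapsto\vp^t(W)W^{-1}$ is surjective on $\GL_2(\mathbb{W})$ for each $t\ge1$. So $\sC_n=\vp^n(W)W^{-1}$ for some $W$. Applying the theorem to the product over one period of $(B_d)$, we also find an eventually periodic sequence $W_d$ with $B_d=\vp(W_{d-1})W_d^{-1}$. The factors of $\sB_n$ with $r\ge r_0$ then have product $\vp^n(W_0)\vp^{r_0}(W_{n-r_0})^{-1}$, and the other factors are periodic in $n$.
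\end{proof}

\begin{lemma}\label{lem:length}
If a regular sequence of matrices of fixed size over $\Lambda/p^m$ has finite cokernels, then the length of the cokernel is of periodic type.
\end{lemma}

\begin{proof}
Restricting scalars, assume that $\cO=\Zp$. We may pass to finer residue classes of $n$ finitely often.

Consider $x_n=\sum a_ib_i^{p^n}$ with $a_i,b_i\in\mathbb{E}$. The residue field of $\mathbb{E}$ is $\overline{\mathbb{F}}_p$, so the $\overline{\mathbb{F}}_p$-span of the $b_i$ has a basis with distinct valuations. As $c^{p^n}$ is periodic for $c\in\overline{\mathbb{F}}_p$, we may assume that the $b_i$ form such a basis. Then either $x_n=0$, or one term eventually dominates and $v_X(x_n)$ is of periodic type. Call quotients of such sequences \emph{tame}. Tame sequences are stable under field operations and $p$-th roots, and the valuations of two of them are eventually in a fixed order on each residue class. The Witt coordinates of a regular sequence are tame.

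Let $L\subset W_m(\cO_{\mathbb{E}})^a$ be finitely generated and of rank $a$ modulo $p$. Gaussian elimination over the valuation ring $\cO_{\mathbb{E}}$, lifted by Teichm\"uller representatives, changes its generators into $x_1,\dots,x_a,px_1',\dots,px'_t$ with the $x_i$ independent modulo $p$. The module $L'=\{x:px\in L\}\subset W_{m-1}(\cO_{\mathbb{E}})^a$ is generated by the $x_i$ and $x_i'$. Define recursively
\[
\ell(L)=v_X\big(\det(x_1,\dots,x_a)\bmod p\big)+\ell(L').
\]
This depends only on $L$. If the generators lie in $(\Lambda/p^m)^a$, the elimination can also be done over $\Lambda/p^m$, and shows that $\ell(L)$ is their colength. If the generators have tame Witt coordinates, so do all vectors met in the elimination. The lemma follows.
\end{proof}

\subsection{Calculations in the Fontaine--Laffaille range}\label{ss:FL}
In this subsection $k\le p$. Then $T/\varpi$ is irreducible at $p$, and $\NN/\pi$ has a basis $\mathfrak{v}_1\in\cF$, $\mathfrak{v}_2=\vp(\mathfrak{v}_1)$ \cite[\S3.1]{LLZ}. We use this basis of $D$. Put $a=a_p/\varepsilon(p)$ and $\xi=-\varepsilon(p)^{-1}(pq/(q-\pi^{p-1}))^h$. The proof of \cite[Proposition V.2.3]{Ber04}, applied to the dual of $\T$, gives a lift $\n$ for which
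\[
A=\begin{pmatrix}0&-\varepsilon(p)/p^h\\1&a_p/p^h\end{pmatrix},\qquad C=\begin{pmatrix}a&1\\ \xi&0\end{pmatrix},\qquad\gamma\n\equiv\n\bmod\pi^{p-1}.
\]
Up to a unit of $\Ap$, this is the basis of \cite{LLZ}. The congruence implies $M\equiv1\bmod\pi^{p-1}$, so $M_r\equiv1\bmod Xy_r$ by \eqref{eq:jets}.

\begin{lemma}\label{lem:companion}
We have $C_r=\left(\begin{smallmatrix}a^{(r)}&1\\ \xi_r&0\end{smallmatrix}\right)$ with $a^{(r)}\sim a$ and $\xi_r\sim\Phi_1g_r$.
\end{lemma}

\begin{proof}
The second column expresses $\n_2=\vp(\n_1)$, and $\xi_r=-\det C_r$. Since $C_r(0)=A^{-1}$, it remains to show that $a$ divides $a^{(r)}$. This holds if the matrix $G$ of $\gamma$ on $\n$ is diagonal modulo $a$. Modulo $a$, the relation $CG=\vp(G)\gamma(C)$ gives $G_{21}=\gamma(\xi)\vp(G_{12})$ and $\xi G_{12}=\vp(G_{21})$. So $\xi G_{12}=\vp\gamma(\xi)\vp^2(G_{12})$. If $G_{12}\not\equiv0$, divide it by the largest possible power of $\varpi$ and reduce modulo $\varpi$. The right side then has larger $\pi$-adic valuation than the left, a contradiction.
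\end{proof}

Define $b_0=0$, $b_d=\min\{b_{d-1}+v,\;d-b_{d-1}\}$ and $t_d=b_d-b_{d-1}$.

\begin{lemma}\label{lem:c}
We have $b_d=d\min\{v,\frac12\}+O(1)$ and $\sum_{d\ge1}t_dp^{-d}=c(v)$.
\end{lemma}

\begin{proof}
If $v\le\frac12$, then $t_d=v$ for all $d$. If $v\ge1$, then $(t_d)=(1,0,1,0,\dots)$. Both cases agree with \eqref{eq:c}. Let $\frac{i+1}{2i+1}\le v\le\frac{i}{2i-1}$ with $i\ge1$. Then $t_1=\dots=t_i=v$, and the later terms alternate between $i+1-2iv$ and $2iv-i$. On this interval the sum has derivative
\[
\frac{1-p^{-i}}{p-1}-\frac{2ip^{-i}}{p+1}=\frac{p-1}{p(p+1)}\sum_{l=0}^{i-1}\frac{2l+1}{p^l}
\]
with respect to $v$, as does $c(v)$. Both functions are continuous, so they agree.
\end{proof}

\begin{lemma}\label{lem:orbit}
The factorisations \eqref{eq:fact} can be chosen so that, with $d=n-r$,
\[
K_{r,n}^{-1}\equiv S_{r,n}\equiv p^{-d}\begin{pmatrix}\sigma_d&\tau_dx_d\\0&\tau_d\end{pmatrix}\bmod y_r ,
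\]
where $\sigma_d,\tau_d,x_d\in E$, $\ord_p\sigma_d=d-b_d$ and $\ord_p\tau_d=b_d$. Moreover $B_{r,n}\Lambda^2=\Lambda\oplus g_r\Lambda$.
\end{lemma}

\begin{proof}
We have $X^w\in(p,y_r)$ and $w<p-1$. Hence
\begin{equation}\label{eq:eis}
\text{an Eisenstein polynomial over $\Zp$ of degree $\ge p-1$ lies in $p(\Lambda/y_r)^\times$.}
\end{equation}
As $g_r$ is a product of $w$ such polynomials, there is $g_r'\sim g_r$ with $g_r'\equiv p^w\bmod y_r$.

Take $K_{n,n}=1$ and argue by induction on $d$. The matrix $\vp(S_{r+1,n})$ is constant and upper triangular modulo $y_rg_r$. So \eqref{eq:dyn} allows $B_{r,n}=\operatorname{diag}(1,g_r')U$ with any $U\in\GL_2(\cO)$, and gives
\[
p^dS_{r,n}\equiv\begin{pmatrix}0&-\varepsilon(p)\tau_{d-1}\\ p\sigma_{d-1}&\tau_{d-1}(a_p+p^hx_{d-1})\end{pmatrix}U\bmod y_r .
\]
Choose $U$ to make this upper triangular, pivoting on the bottom right entry only if its valuation is strictly smaller than that of $p\sigma_{d-1}$. In that case $x_d=-\varepsilon(p)/(a_p+p^hx_{d-1})$; otherwise $x_d=0$. If $v\ge1$, the second case always occurs. If $v<1$, then inductively $\ord_px_{d-1}\ge-v$, and $h-v>v$. So $a_p+p^hx_{d-1}$ always has valuation $v$, and $\ord_p\tau_d=b_d$. The determinant gives $\ord_p\sigma_d$.
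\end{proof}

Let $Q_{r,n}$ be the first row of $\sH_{r,n}$, and $Q_n=Q_{0,n}$. For $r<n$ the second row is divisible by $\Phi_{n-r}$, so $Q_{r,n}$ embeds $P_{r,n-1}/P_{r,n}$ in $\Lambda/\Phi_{n-r}$. Let $\mathfrak{d}_{r,n}$ be the colength of the image.

\begin{proposition}\label{prop:index}
We have $\mathfrak{d}_{0,n}=e(p^{n-1}-1)+ew\sum_{d=1}^{n-1}(p^{n-d}-p^{n-d-1})t_d$.
\end{proposition}

\begin{proof}
Let $d=n-r\ge1$. Let $P'_{r,n}$ be the $\Lambda$-span of $\adj(C_r)\vp(P_{r+1,n})$. By \eqref{eq:fact} it equals $\adj(K_{r,n})\adj(B_{r,n})\Lambda^2$, and
\[
C_r\cdot\nu_dK_{r,n}^{-1}=\Phi_1\,\vp(\nu_{d-1}K_{r+1,n}^{-1})B_{r,n}.
\]
So the map $x\mapsto C_rx\bmod g_r$ on $P_{r,n}$ has kernel $P'_{r,n}$. By Lemma~\ref{lem:orbit} and \eqref{eq:eis}, its image is $\sigma_{d-1}\Phi_1(\Lambda/g_r)\oplus0$.

For $d\ge2$, it follows that $P_{r,n}/P'_{r,n}$ embeds in $P_{r,n-1}/P'_{r,n-1}$ with colength $ew(p-1)(1-t_{d-1})$. By the snake lemma, $P'_{r,n-1}/P'_{r,n}$ embeds in $P_{r,n-1}/P_{r,n}$ with the same colength. Now $Q_{r,n}\adj(C_r)=\det(C_r)\vp(Q_{r+1,n})$, and $\Lambda$ is free of rank $p$ over $\vp(\Lambda)$. So $Q_{r,n}P'_{r,n-1}$ has colength $eh(p-1)+p\,\mathfrak{d}_{r+1,n}$ in $\Lambda/\Phi_d$. Subtracting,
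\[
\mathfrak{d}_{r,n}=p\,\mathfrak{d}_{r+1,n}+e(p-1)(1+wt_{d-1}).
\]
Finally $\mathfrak{d}_{n-1,n}=0$ by Lemma~\ref{lem:companion}.
\end{proof}

\begin{lemma}\label{lem:en}
The length $\mathfrak{e}_n$ of $\Lambda^2/(P_{0,n}+\Col N_0)$ is $e(n+wb_n)+O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:col}, $\mathcal{Q}=\Lambda^2/\Col N_0$ is killed by $Y_0$ and has rank $w+2$. Through $M_0$ we view $\mathcal{Q}[1/p]$ as a quotient of $D\otimes\cH/Y_0$. The image of $P_{0,n}$ in the latter space is $\nu_nS_{0,n}\Lambda^2$. By Proposition~\ref{prop:periodic}(c), it agrees up to bounded index with $(p\Theta)^n$ times a fixed lattice. This settles the case $v\ge\frac12$.

If $v<\frac12$, no eigenvalue of $A$ is a power of $p$. By \S\ref{ss:iw}, evaluation at $0$ and at the points $u^i-1$ maps $\mathcal{Q}[1/p]$ onto $D\oplus\bigoplus_{i\in I}D/\cF^{(i)}$, where the $\cF^{(i)}$ are lines which are not eigenlines. This map is bijective, by dimension. As $p\Theta=\operatorname{diag}(p/\alpha,\alpha)$, the first summand contributes $en$ to $\mathfrak{e}_n$ and each other summand contributes $env$.
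\end{proof}

\subsection{Valuations of a global class}
We return to arbitrary $k$. By \cite[Theorem 12.4]{Kato}, the $\eta$-component $\mathbb{H}^1$ of the first global Iwasawa cohomology of $T$ is torsion-free of rank one. It is free if $T/\varpi$ is irreducible. Fix a non-zero $\bz\in\mathbb{H}^1$, taken to be a generator if $k\le p$, and write $\bz$ also for its image in $H$. By Kato's reciprocity law and the non-vanishing theorems of Rohrlich and Jacquet--Shalika \cite[Theorems 12.5 and 13.5]{Kato},
\begin{equation}\label{eq:rohr}
\cL(\bz)(\zeta-1)\ne0\quad\text{for all but finitely many }\zeta\in\mu_{p^\infty}.
\end{equation}

\begin{proposition}\label{prop:val}
Let $z_n=\sH_n\Col(\bz)$. For $n\gg0$ and $\zeta$ of order $p^n$, the valuations of the vectors $z_n(\zeta-1)$ are bounded above independently of $n$.
\end{proposition}

\begin{proof}
Suppose that they tend to infinity along a sequence of $\zeta$ of increasing order. Fix $r$ and $\zeta'\in\mu_{p^r}$. We have $z_n=\vp^r(\sH_{r,n})z_r$. The matrix $\vp^r(\sH_{r,n})$ has the same value at $\zeta-1$ and at $\zeta'\zeta-1$. This value has an entry of bounded valuation. Indeed, its leftmost factor is $C_{n-1}(\zeta^{p^{n-1}}-1)$, which is close to a non-zero value of $C$, and the other factors are integral with total determinant of valuation less than $h$.

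For large $n$ the roots $\zeta$ and $\zeta'\zeta$ are conjugate over $E$. So $z_n$ is small at both points, and the determinant $z_r(\zeta-1)\wedge z_r(\zeta'\zeta-1)$ tends to $0$. By Weierstrass preparation, the integral power series $z_r(X)\wedge z_r(\zeta'(1+X)-1)$ vanishes. By \eqref{eq:L}, the same holds with $\cL(\bz)$ in place of $z_r$, and now for every $\zeta'\in\mu_{p^\infty}$. So all the values $\cL(\bz)(\zeta-1)$ lie on one line. But if $\zeta$ has large order $p^n$, this value spans $A^{n+1}\cF$, by \eqref{eq:L}, Lemma~\ref{lem:Cr}(b) and \eqref{eq:rohr}. This contradicts $A\cF\ne\cF$.
\end{proof}

\section{Selmer groups and Shafarevich--Tate groups}

\subsection{Dual Selmer groups}
There are bounded complexes $\cC_{\mathrm{loc}}$ and $\cC_c$ of finite free $\Lambda$-modules, and a morphism $\mathfrak{b}:\cC_{\mathrm{loc}}\to\cC_c[1]$, whose reductions modulo $\omega_n$ compute the $\eta$-components of the boundary maps
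\[
\bigoplus_{\mathfrak{l}\mid Np}H^i(F_{n,\mathfrak{l}},T)\to H^{i+1}_c(\cO_{F_n}[1/Np],T);
\]
see \cite[Chapters 5 and 8]{Nek}. Let $H^1_{f,n}\subset H^1(\cC_{\mathrm{loc}}/\omega_n)$ be the sum of the Bloch--Kato subgroups. By Poitou--Tate duality, the Pontryagin dual of $\Sel_n$ is
\[
\X(n)=H^2(\cC_c/\omega_n)/\mathfrak{b}(H^1_{f,n}),
\]
and $\X(n)_{\mathrm{tors}}$ is dual to $\sha_n$.

Write $H^1(\cC_{\mathrm{loc}})=H\oplus H'$, where $H'$ comes from the primes dividing $N$. Put $Z=H^2(\cC_c)/\mathfrak{b}H'$ and $Z_n=Z/(\omega_nZ+\mathfrak{b}N_n)$. There is an exact sequence
\begin{equation}\label{eq:PT}
0\to H/\mathbb{H}^1\to Z\to\X_0\to0,
\end{equation}
where the dual fine Selmer group $\X_0$ is $\Lambda$-torsion by \cite[Theorem 12.4]{Kato}.

\begin{lemma}\label{lem:control}
The image of $N_n\oplus H'$ is a subgroup of $H^1_{f,n}$ of bounded index. The map $Z_n\to\X(n)$ has bounded kernel and cokernel. In particular $s_n=\len(Z_n)_{\mathrm{tors}}+O(1)$.
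\end{lemma}

\begin{proof}
For either complex we have an exact sequence
\[
0\to H^i(\cC)/\omega_n\to H^i(\cC/\omega_n)\to H^{i+1}(\cC)[\omega_n]\to0 .
\]
The part of $H^2(\cC_{\mathrm{loc}})$ at $p$ is finite, and the part away from $p$ is finitely generated over $\cO$. The module $H'/\omega_n$ consists of unramified classes, and by the local Euler characteristic formula it has the same rank as the part of $H^1_{f,n}$ away from $p$. So the index is at most the order of the $\cO$-torsion of $H^2(\cC_{\mathrm{loc}})$. The second claim follows because $H^3(\cC_c)$ is dual to a component of the finite group $H^0(F_\infty,T^\vee)$.
\end{proof}

Put $\ell_n=\len N_{n-1}/(N_n+\omega_{n-1}\Lambda\bz)$.

\begin{proposition}\label{prop:O}
The rank of $Z_n$ is eventually constant, and $s_n=O(p^n)$.
\end{proposition}

\begin{proof}
The map $\sH_n\Col$ has rank one at each zero of $\Phi_n$, and so embeds $N_{n-1}/N_n$ in the maximal order of $\Lambda_E/\Phi_n$. By Proposition~\ref{prop:val}, the image of $\omega_{n-1}\bz$ has bounded valuations for $n\gg0$. The different of $E/\Qp$ multiplies this maximal order into $\Lambda/\Phi_n$. Hence $\ell_n=O(p^n)$. As $\omega_{n-1}H\subset N_{n-1}$, the kernel of the surjection $Z_n\to Z_{n-1}$ has length at most $\ell_n+\len(\X_0/\Phi_n)=O(p^n)$. Now apply Lemma~\ref{lem:control}.
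\end{proof}

\subsection{The order of the Shafarevich--Tate groups}\label{ss:order}
Let $k\le p$ and use the basis of \S\ref{ss:FL}. The dual signed Selmer groups of \cite{LLZ10} are $\X_i=Z/\mathfrak{b}(\ker\Col_i)$ for $i=1,2$. Let $\mu_i,\lambda_i$ be the invariants of $\X_i$, with $\mu_i$ measured in powers of $\varpi$; if $\X_i$ is not torsion, both are $\infty$. Let $\kappa_i=\rank_\cO\coker\Col_i$, and let $f_0$ generate the characteristic ideal of $\X_0$. By \eqref{eq:PT} and Lemma~\ref{lem:col}, the series $f_0\Col_i(\bz)$ has invariants $\mu_i$ and $\lambda_i+\kappa_i$. Define
\begin{equation}\label{eq:thetastar}
\theta_n^*=e^{-1}\len\Lambda/\big(\Phi_n,\;f_0\,Q_n\Col(\bz)\big).
\end{equation}
This is finite for $n\gg0$, by \eqref{eq:rohr}.

\begin{lemma}\label{lem:trop}
For $n\gg0$ we have $\theta_n^*\ge\theta_n$, with equality if the minimum \eqref{eq:theta} is attained only once.
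\end{lemma}

\begin{proof}
The number $\theta_n^*$ is the average, over the roots of unity $\zeta$ of order $p^n$, of the $(\zeta-1)$-adic valuation of $f_0Q_n\Col(\bz)$ at $\zeta-1$. By Lemma~\ref{lem:companion}, $Q_n\Col(\bz)$ is a sum over paths ending at $n$. A path starts at $0$ with factor $\Col_1(\bz)$, or at $1$ with factor $\Col_2(\bz)$. A step $r\to r+1$ has factor $\vp^r(a^{(r)})$, of valuation $(p^n-p^{n-1})v$. A step $r\to r+2$ has factor $\vp^r(\xi_r)$, of valuation $h(p^{r+1}-p^r)$.

For paths with $n-l$ short steps, the parity of $l$ fixes the starting point. If their terms are non-zero, the unique one of least valuation takes its long steps first. After multiplication by $f_0$, its valuation is the $l$-th term of \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By \eqref{eq:Nn}, $\Col$ embeds $N_{n-1}/N_n$ in $P_{0,n-1}/P_{0,n}$ with colength $\mathfrak{e}_n-\mathfrak{e}_{n-1}$. Then $Q_n$ embeds the latter in $\Lambda/\Phi_n$ with colength $\mathfrak{d}_{0,n}$. Also $\len\Lambda/(\Phi_n,\omega_{n-1})=ep^{n-1}$. So for $n\gg0$,
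\begin{equation}\label{eq:ln}
\ell_n+\len\Lambda/(\Phi_n,f_0)=e\theta_n^*+ep^{n-1}-\mathfrak{d}_{0,n}-\mathfrak{e}_n+\mathfrak{e}_{n-1}.
\end{equation}

For an inverse system $(L_n)$ whose transition maps have finite kernel and cokernel, let $\nabla L_n=\len\ker-\len\coker+e\rank L_{n-1}$ be the Kobayashi rank. It is additive in exact sequences, and $\nabla(\X_0/\omega_n)=\len\Lambda/(\Phi_n,f_0)$ for $n\gg0$; see \cite[Lemmas 10.4 and 10.5]{Kob}. Take $L_n=H/(N_n+\Lambda\bz)$. By \eqref{eq:PT} we have exact sequences
\[
\X_0[\omega_n]\to L_n\to Z_n\to\X_0/\omega_n\to0 .
\]
For $n\gg0$, the module $\X_0[\omega_n]$ is constant and its transition map is multiplication by $p$. The kernel of its map to $L_n$ increases with $n$, since $\Phi_{n+1}N_n\subset N_{n+1}$, and so it stabilises. The image therefore has Kobayashi rank $0$.

By \eqref{eq:rohr}, for $n\gg0$ the annihilator of $\bz$ in $H/N_n$ is generated by $\omega_n/\omega^*$, where $\omega^*$ is a fixed polynomial of degree $\rank L_n$. The kernel of $L_n\to L_{n-1}$ is $N_{n-1}/(N_n+(\omega_{n-1}/\omega^*)\Lambda\bz)$, of length $\ell_n-e\deg\omega^*$. So $\nabla L_n=\ell_n$, and the left side of \eqref{eq:ln} equals
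\[
\nabla Z_n=\len(Z_n)_{\mathrm{tors}}-\len(Z_{n-1})_{\mathrm{tors}}+er_\infty .
\]
Now sum \eqref{eq:ln} from a fixed large index $n_0$. Lemma~\ref{lem:control}, Proposition~\ref{prop:index} and Lemma~\ref{lem:en} give
\[
s_n=e\sum_{i=n_0}^n(\theta_i^*-r_\infty)+en-ew\sum_{d=1}^{n}(p^{n-d}-1)t_d-e(n+wb_n)+O(1).
\]
Since $b_n=\sum_{d\le n}t_d$, the terms after the first sum add up to $-ew\sum_{d\le n}p^{n-d}t_d+O(1)$. By Lemma~\ref{lem:c}, this is $-ew\,c(v)p^n+O(1)$. Lemma~\ref{lem:trop} completes the proof.
\end{proof}

\subsection{The structure of the Shafarevich--Tate groups}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(a) We first show that restriction is injective on $\varpi^m\sha_n$ for large $m$ and $n$. Let $\mathsf{F}=H^0(F_\infty,T^\vee)$, a finite group, and $\mathcal{K}_n=\Sel_n\cap H^1(F_\infty/F_n,\mathsf{F})$. As the coranks stabilise, for $n\gg0$ restriction maps $(\Sel_n)_{\mathrm{div}}$ onto $(\Sel_{n+1})_{\mathrm{div}}$. So the kernel of $\sha_n\to\sha_{n+1}$ lies in the image $\overline{\mathcal{K}}_n$ of $\mathcal{K}_n$.

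For $n\gg0$, corestriction is bijective on the groups $H^1(F_\infty/F_n,\mathsf{F})$. It respects the subgroups $\mathcal{K}_n$ and $\mathcal{K}_n\cap(\Sel_n)_{\mathrm{div}}$, whose orders therefore stabilise, say from $n_1$ on. So corestriction to $\sha_{n_1}$ is injective on $\overline{\mathcal{K}}_n$ for $n\ge n_1$. If $\varpi^m$ kills $\sha_{n_1}$, it follows that $\overline{\mathcal{K}}_n\cap\varpi^m\sha_n=0$, as required.

The same argument applies to $T^*(1)$, which is a lattice in the twist by $k-j$ of the representation of the conjugate form. Flach's pairing \cite{Flach} between the Shafarevich--Tate groups for $T$ and $T^*(1)$ is perfect, and restriction and corestriction are adjoint for it. So for large $m$ and $n$, corestriction maps $\mathcal{M}=\varpi^m\sha_{n+1}$ onto $\varpi^m\sha_n$. The image of $\varpi^m\sha_n$ under restriction is therefore $\Phi_{n+1}\mathcal{M}$.

Let $t=\dim\mathcal{M}/\varpi\mathcal{M}$, so that $t\le s_{n+1}/(m+1)$. By Proposition~\ref{prop:O} we may fix $m$ so large that $et<p^n(p-1)$ for $n\gg0$. We have $X^t\mathcal{M}\subset\varpi\mathcal{M}$, and hence $X^{p^n(p-1)}\mathcal{M}\subset pX\mathcal{M}$. Since $\Phi_{n+1}-X^{p^n(p-1)}\in p\Lambda^\times$, Nakayama's lemma gives $\Phi_{n+1}\mathcal{M}=p\mathcal{M}$.

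(b) Put $W=\cC_c^2/d\cC_c^1$ and $W'=\cC_{\mathrm{loc}}^1/d\cC_{\mathrm{loc}}^0$. The modules $W/\omega_n$ and $W'/\omega_n$ contain $H^2(\cC_c/\omega_n)$ and $H^1(\cC_{\mathrm{loc}}/\omega_n)$, with $\cO$-torsion-free quotients. Let $\cN_n\subset W'$ be the preimage of $H^1_{f,n}$. Then $W'/\cN_n$ is $\cO$-torsion-free, and $\mathcal{Y}_n=W/(\omega_nW+\mathfrak{b}\cN_n)$ has the same torsion submodule as $\X(n)$. If $l_i(n)=\len\mathcal{Y}_n/\varpi^i$, then $m_i=2l_i-l_{i-1}-l_{i+1}$. So it suffices to show that each $l_i$ is of periodic type.

Choose $t$ such that $\iota=\Col^{-1}\circ\,p^tC_{-1}$ maps $\Lambda^2$ into $N_0$. Then $p^tN_n\subset\iota(P_{-1,n})\subset N_n$, by \eqref{eq:Nn} and \eqref{eq:bottom}. Put $\cN_n^\circ=\iota(P_{-1,n})+H'+\omega_nW'$. By Lemma~\ref{lem:control}, there is a constant $t'$ with $p^{t'}\cN_n\subset\cN_n^\circ\subset\cN_n$. Hence $\cN_n+\varpi^iW'$ is the kernel of
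\[
\Psi_n:W'\to W'/(\cN_n^\circ+p^{t'}\varpi^iW'),\qquad x\mapsto p^{t'}x .
\]
Let $\mathfrak{b}_n:W'\to W/(\omega_n,\varpi^i)$ be induced by $\mathfrak{b}$. Then
\[
l_i(n)=\len\coker(\Psi_n,\mathfrak{b}_n)-\len\coker\Psi_n .
\]
Both cokernels are finite. By Proposition~\ref{prop:regular}, both are presented by regular sequences of matrices over $\Lambda/p^{t'+i}$. So Lemma~\ref{lem:length} applies.

(c) We have $(p\Theta)^n\to0$. By Proposition~\ref{prop:periodic}(c), any $x\in\bigcap_nP_{0,n}$ therefore vanishes at $X=0$. Then $x/X$ lies in the same intersection, so the intersection is zero. Thus $\bigcap_nN_n=0$, and $Z=\varprojlim Z_n$ by compactness. Now $Z$ has $\Lambda$-rank one, while the $Z_n$ have bounded $\cO$-rank. So the exponents of the $(Z_n)_{\mathrm{tors}}$ are unbounded. By Lemma~\ref{lem:control} and (a), $\varpi^m\sha_n\ne0$ for $n\gg0$, and the annihilator of $\sha_n$ is multiplied by $p$ at each step.
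\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
As $e=1$, we have $v\ge1$ and $c(v)=p/(p^2-1)$. Since $hq_n\le\frac{p}{p+1}(p^n-p^{n-1})$, for $n\gg0$ the minimum \eqref{eq:theta} is attained only at $l=n$. Also $\sum_{i\le n}q_i=\frac{p^{n+1}}{p^2-1}-\frac n2+O(1)$. So Theorem~\ref{thm:order} gives the formula for $s_n$.

The proof of Theorem~\ref{thm:structure}(a) now applies over $E$ itself with $m=0$. Indeed, the groups $\mathsf{F}$ vanish because $T/\varpi$ is irreducible, and $s_{n+1}<p^n(p-1)$ for $n\gg0$ because $p^2<(p-1)(p^2-1)$. Hence $\sha_n\cong p\sha_{n+1}$ for $n\gg0$. When $n-i$ is large, it follows that
\[
\dim p^{i-1}\sha_n/p^i\sha_n=s_{n-i+1}-s_{n-i}=\frac{p^{n-i+1}}{p+1}+O(1).
\]
The left side is non-increasing in $i$, so it is bounded for the remaining $i$. Taking differences gives $m_i(n)$.
\end{proof}

\end{document}
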